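\documentclass[a4paper, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=\textup{(\alph*)}}

\newcommand{\La}{\Lambda}
\newcommand{\om}{\Omega}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\mo}[1]{#1\text{-}\mathrm{mod}}
\newcommand{\arc}[3]{\langle #1,#2\rangle_{#3}}
\newcommand{\lperp}[1]{{}^{\perp}#1}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\gldim}{gl.dim}
\DeclareMathOperator{\pdim}{pr.dim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
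\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A classification of $n$-cluster tilting subcategories for Nakayama algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the $n$-cluster tilting subcategories of module categories of Nakayama algebras, for all $n\ge2$ and arbitrary relations. Herschend, Kvamme and Vaso solved this problem for $n\ZZ$-cluster tilting subcategories. In general the subcategories correspond bijectively to closed walks on $(n+1)$-angulated polygons. Each step of a walk rotates the polygon and may then attach cells or remove one, and the numbers of cells form the Kupisch series. We deduce a numerical criterion for existence and a closed formula for the number of $n$-cluster tilting subcategories. As applications, we prove for Nakayama algebras Iyama's conjecture that all $n$-cluster tilting modules have derived equivalent endomorphism algebras, and for even $n$ we determine the finite global dimensions that occur.
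\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In Iyama's higher Auslander--Reiten theory \cite{Iya1}, the module category $\mo\La$ of a finite dimensional algebra is replaced by an $n$-cluster tilting subcategory $\cC$. Most algebras have no such subcategory for $n\ge2$, and it is hard to tell which ones do even when $\mo\La$ is completely understood. Nakayama algebras are the basic test case.

Several parts of this case have been settled. Darp\"o and Iyama \cite[Theorem 5.1]{DI} determined the selfinjective Nakayama algebras that admit an $n$-cluster tilting subcategory. Bin, Han and Hu \cite{BHH} recently obtained existence criteria and counting formulas for triangulated categories of finite type, which include the stable categories of these algebras. Vaso \cite{Vas1} gave a test for representation-directed algebras. With it he treated the acyclic Nakayama algebras with homogeneous relations and the Nakayama algebras of global dimension $n$, and he later built non-homogeneous examples by gluing \cite{Vas2,Vas3}. For arbitrary relations, Herschend, Kvamme and Vaso \cite{HKV} obtained a classification under the hypothesis that $\cC$ is $n\ZZ$-cluster tilting in the sense of \cite{IJ}, that is, $\om^n\cC\subseteq\cC$. Xing \cite{Xin} studied the analogous problem for higher Nakayama algebras. The hypothesis is restrictive. By \cite{HKV} it forces the relations to be homogeneous when $n$ is odd, and in general it forces $\La$ to be selfinjective or glued from homogeneous algebras along simple modules.

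In this paper we remove the hypothesis. Our main result, Theorem~\ref{thm:main}, describes every pair consisting of a Nakayama algebra and an $n$-cluster tilting subcategory of its module category. The cyclic and acyclic cases are treated together, and nothing is assumed about the relations.

The answer is as follows. Take a polygon with a marked side, subdivided into $(n+1)$-gons which we call cells. Rotate the subdivision by $n-1$ steps. Then either attach any number of cells, one after another, at the marked side, or undo one such attachment. Repeat this until the initial subdivision reappears. The successive numbers of cells are the Kupisch series of a Nakayama algebra, and the diagonals at the first vertex of the successive polygons give the non-projective indecomposables of an $n$-cluster tilting subcategory. Every pair arises in this way, uniquely once the simple modules are numbered. The process never gets stuck, since any sequence of steps can be continued to a closed one (Corollary~\ref{cor:extend}). In particular, every weakly increasing sequence of integers greater than $1$ starts the Kupisch series of such an algebra.

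We then fix the algebra. Its Kupisch series defines a map $\Phi\colon\ZZ\to\ZZ$, and certain periodic points of $\Phi$ span a polygon. Outside this polygon there is no choice to be made, and inside it one may choose any subdivision with a prescribed rotational symmetry. Theorem~\ref{thm:count} gives the resulting existence criterion and expresses the number of $n$-cluster tilting subcategories as a Fuss--Catalan number or a binomial coefficient. Unlike in the homogeneous case, the criterion is not a single divisibility condition, as it also involves iterating $\Phi$ on a finite set. Uniqueness, which holds in \cite{HKV} unless $\La$ is selfinjective, can now fail even in finite global dimension (Example~\ref{ex:two}).

Section~\ref{sec:applications} contains two applications. Iyama conjectured that the endomorphism algebras of all $n$-cluster tilting modules over a given algebra are derived equivalent, and proved this for $n=2$ \cite[Section 5.3]{Iya2}. For representation-finite selfinjective algebras it is proved in \cite{BHH}. We prove it for all Nakayama algebras in Theorem~\ref{thm:derived}. Next, Vaso \cite[Theorem 4.14]{Vas3} constructed algebras with an $n$-cluster tilting subcategory of every global dimension $g\ge n$, except when $n$ is even, $g$ is odd and $g<2n$. Theorem~\ref{thm:gldim} shows that no Nakayama algebra attains the missing values.

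The polygons we use are those of the Baur--Marsh model for higher cluster categories of type $A$ \cite{BM}, which was applied to selfinjective algebras in \cite{DI,BHH}. There the polygon is fixed and comes from a triangulated stable category. The new point is to let the polygon change along the quiver, which needs no triangulated structure. Our use of periodic points is modelled on the study of syzygies over Nakayama algebras in \cite{Gus,Rin,Shen}.

\section{Preliminaries}

\subsection{Conventions and notation}
We fix a field and an integer $n\ge2$, and we put
\[ d=n-1. \]
Algebras are finite dimensional, modules are finitely generated left modules, and subcategories are full. We write $D$ for the standard duality, $\om$ for the syzygy and $\tau$ for the Auslander--Reiten translation, and we set $\tau_n=\tau\om^{d}$. Intervals are intervals of integers. For a module or subcategory $\cC$ we set
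\begin{align*}
\lperp\cC&=\{X\in\mo\La\mid \Ext^i_\La(X,\cC)=0\text{ for }0<i<n\},\\
\cC^\perp&=\{X\in\mo\La\mid \Ext^i_\La(\cC,X)=0\text{ for }0<i<n\}.
\end{align*}

\subsection{\texorpdfstring{$n$}{n}-cluster tilting subcategories}

\begin{definition}
A functorially finite subcategory $\cC\subseteq\mo\La$ is \emph{$n$-cluster tilting} if $\cC=\lperp\cC=\cC^\perp$. A module $M$ is \emph{$n$-cluster tilting} if $\add(M)$ is.
\end{definition}

We need two results of Iyama.

\begin{proposition}\label{prop:iyama}
\begin{enumerate}
\item If $\cC$ is $n$-cluster tilting, then it contains $\La$ and $D\La$, and $\tau_n$ is a bijection from the isomorphism classes of non-projective indecomposables in $\cC$ to those of non-injective indecomposables in $\cC$.
\item If $\cC=\add(M)$ contains $D\La$ and $\cC=\lperp\cC$, then $\cC$ is $n$-cluster tilting.
\end{enumerate}
\end{proposition}

\begin{proof}
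Part (a) is \cite[Theorem 2.3]{Iya1}. Part (b) is contained in \cite[Proposition 2.2.2]{Iya1}, and we recall the argument. Clearly $\cC\subseteq\cC^\perp$. Given $Y_0\in\cC^\perp$, use left $\cC$-approximations to form exact sequences $0\to Y_i\to C_i\to Y_{i+1}\to0$. Dimension shifting gives $Y_d\in\lperp\cC=\cC$. If $i<d$ and $Y_{i+1}\in\cC$, then $\Ext^1_\La(Y_{i+1},Y_i)\cong\Ext^{i+1}_\La(Y_{i+1},Y_0)=0$, so $Y_i\in\cC$. Hence $Y_0\in\cC$.
\end{proof}

\subsection{Nakayama algebras}
A \emph{Kupisch series} $(c_0,\dots,c_{m-1})$ is a sequence of positive integers, extended $m$-periodically to $(c_a)_{a\in\ZZ}$, such that $c_{a+1}\ge c_a-1$ for all $a$. We use exponents for repeated entries. The associated \emph{Nakayama algebra} has a quiver with vertex set $\ZZ/m\ZZ$ and an arrow $a\to a+1$ whenever $c_a\ge2$. Its relations are the paths of length $c_a$ starting at $a$. It is cyclic if no entry equals $1$, and it is connected and acyclic if exactly one of $c_0,\dots,c_{m-1}$ equals $1$. From now on $\La$ denotes this algebra.

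As in \cite{Gus} we put $f(a)=a+c_a$. The map $f$ is weakly increasing and $f(a+m)=f(a)+m$. We call $a$ a \emph{descent} if $f(a+1)=f(a)$, that is, if $c_{a+1}=c_a-1$. Otherwise we call $a$ \emph{regular}.

For $a<b\le f(a)$, let $M[a,b)$ be the uniserial module whose composition factors from top to socle are the simples at $a,a+1,\dots,b-1$. These are all the indecomposable modules, and the pair $(a,b)$ is determined up to adding a multiple of $(m,m)$.

\begin{lemma}\label{lem:nakayama}
Let $X=M[a,b)$ and let $Y$ be indecomposable.
\begin{enumerate}
\item $X$ is projective if and only if $b=f(a)$, and injective if and only if $b>f(a-1)$.
\item If $X$ is not projective, then $\om X\cong M[b,f(a))$ and $\tau X\cong M[a+1,b+1)$.
\item $\Ext^1_\La(X,Y)\ne0$ if and only if $Y\cong M[a',b')$ with $a<a'\le b<b'\le f(a)$.
\item If $X$ is not projective, then $\Ext^1_\La(X,\La)=0$ if and only if $a$ is regular.
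\end{enumerate}
\end{lemma}

\begin{proof}
For (a) and (b) see \cite[Chapter V]{ASS}. In (c) we may assume that $X$ is not projective. The space $\Hom_\La(\om X,Y)$ has a basis indexed by the ways of writing $Y\cong M[a',b')$ with $a'\le b<b'\le f(a)$, where the corresponding map has image $M[b,b')$. The maps that extend to the projective cover $M[a,f(a))$ of $X$ are spanned by the basis elements with $a'\le a$. This proves (c). Part (d) follows by taking $b'=f(a')$.
\end{proof}

\subsection{Dissections of polygons}
For $l\ge1$, let $\Pi_l$ be a regular polygon with vertices $0,1,\dots,dl+1$. By a \emph{diagonal} we always mean a pair $(u,v)$ of non-adjacent vertices with $u<v$ and $v-u\equiv1\pmod d$. Rotations take diagonals to diagonals. A \emph{dissection} is a set of pairwise non-crossing diagonals. It cuts $\Pi_l$ into \emph{cells}, which we identify with their vertex sets. If $w_0<\dots<w_r$ is a cell, then
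\begin{equation}\label{eq:cell}
w_{i+1}-w_i\equiv1\quad\text{and}\quad w_r-w_0\equiv1\pmod d.
\end{equation}
So each cell is a copy of some $\Pi_h$, with the same notion of diagonal. We call it \emph{small} if $h=1$, that is, if it is an $(n+1)$-gon. An \emph{angulation} is a dissection with only small cells, or equivalently a maximal dissection. An angulation of $\Pi_l$ has $l$ cells and $l-1$ diagonals.

We use two operations on a dissection $T$ of $\Pi_l$.
\begin{itemize}
\item $RT$ is the dissection of $\Pi_l$ obtained by the rotation $x\mapsto x-d$ modulo $dl+2$.
\item $UT$ is the dissection $T\cup\{(0,dl+1)\}$ of $\Pi_{l+1}$.
\end{itemize}
Thus $U$ attaches a small cell along the side from $dl+1$ to $0$. It is injective, and $U^{-1}$ denotes its partially defined inverse.

\begin{definition}\label{def:walk}
A \emph{closed walk} for $\La$ is an $m$-periodic sequence $T=(T_a)_{a\in\ZZ}$, where $T_a$ is a dissection of $\Pi_{c_a}$ and
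\begin{equation}\label{eq:walk}
T_{a+1}=U^{c_{a+1}-c_a}R\,T_a\qquad\text{for all }a\in\ZZ.
\end{equation}
It is \emph{complete} if every $T_a$ is an angulation.
\end{definition}

\section{Arcs for Nakayama algebras}

In this section we place all the polygons $\Pi_{c_a}$ on one line, so that their diagonals can be compared with modules.

\subsection{Computations}
For $a\in\ZZ$ put
\[ B_a=[da,da+d-1],\qquad W_a=[da,df(a)+1],\qquad J_a=W_{a+1}\setminus W_a. \]
The sets $B_a$ partition $\ZZ$, the sets $J_a$ are pairwise disjoint, and $W_{a+1}=(W_a\setminus B_a)\cup J_a$. We identify $\Pi_{c_a}$ with $W_a$ through $x\mapsto da+x$. Define $\Phi\colon\ZZ\to\ZZ$ by
\[ \Phi(da+k)=df(a)+k+2\qquad(0\le k<d). \]
By \emph{translation} we mean adding a multiple of $dm$. It commutes with $\Phi$. If $a$ is regular, then $f(a+1)\ge f(a)+1$, and hence
\begin{equation}\label{eq:phi}
\Phi(x)\in J_a\quad\text{and}\quad\Phi(x)<\Phi(y)\qquad\text{for all }x\in B_a\text{ and }y>x.
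\end{equation}

\begin{definition}
An \emph{arc} is a pair of integers
\[ \arc abk=(da+k,\;db+k+1) \]
with $a<b\le f(a)$ and $0\le k<d$, where $k=0$ is required if $b=f(a)$. It has \emph{base} $a$, \emph{colour} $k$ and \emph{module} $M[a,b)$. An arc is \emph{projective} (respectively \emph{injective}) if it has colour $0$ and its module is projective (respectively injective). It is \emph{regular} if it is not projective and its base is regular. The \emph{successor} of a regular arc $\gamma=(u,v)$ is
\[ \gamma^+=(v,\Phi(u)). \]
\end{definition}

We write $\rho_a=(da,df(a)+1)$ for the projective arc with base $a$. An arc with base $a$ lies in $W_a$, and the arcs lying in $W_a$ are precisely the diagonals of $W_a$ and the side $\rho_a$. When it is defined, $\gamma^{(j)}$ denotes the $j$-th iterated successor of $\gamma=\gamma^{(0)}$.

\begin{lemma}\label{lem:successor}
Let $\gamma$ be a non-projective arc with colour $k$ and module $X$.
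\begin{enumerate}
\item If $\gamma$ is regular, then $\gamma^+$ is a non-injective arc. It has colour $k+1$ and module $\om X$ if $k<d-1$, and colour $0$ and module $\tau\om X$ if $k=d-1$. Distinct regular arcs have distinct successors.
\item Let $k=0$. Then $X\in\lperp\La$ if and only if $\gamma^{(0)},\dots,\gamma^{(d-1)}$ are defined and regular. In this case $\gamma^{(d)}$ has colour $0$ and module $\tau_nX$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\gamma=\arc abk$, then $\gamma^+$ is $\arc b{f(a)}{k+1}$ or $\arc{b+1}{f(a)+1}0$ in the two cases of (a). Since $a$ is regular we have $f(a)<f(b)$, so this is a non-injective arc. The rest of (a) follows from Lemma~\ref{lem:nakayama}(b) and \eqref{eq:phi}. Part (b) follows by induction from (a) and Lemma~\ref{lem:nakayama}(d), using $\Ext^{j+1}_\La(X,-)\cong\Ext^1_\La(\om^jX,-)$.
\end{proof}

For arcs $\gamma=(u,v)$ and $\delta=(u',v')$ we write
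\[ \gamma\prec\delta\quad\text{if}\quad u<u'<v<v'<\Phi(u). \]

\begin{lemma}\label{lem:crossing}
Let $\gamma$ and $\delta$ be arcs.
\begin{enumerate}
\item If $\gamma$ and $\delta$ are crossing diagonals of some $W_a$, and $\gamma$ has the smaller left endpoint, then $\gamma\prec\delta$.
\item If $\gamma\prec\delta$, then $\gamma$ is not projective. If in addition $\gamma$ is regular, then $\delta\prec\gamma^+$.
\item Let $\gamma$ have base $a$ and module $X$, and let $Y$ be indecomposable. Then $\Ext^1_\La(X,Y)\ne0$ if and only if $\gamma\prec\varepsilon$ for some arc $\varepsilon$ with colour $0$ and module $Y$. Any such $\varepsilon$ is a diagonal of $W_a$ crossing $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $\Phi(u)>df(a)+1$ for $u\ge da$. For (b), a projective arc $(u,v)$ has $\Phi(u)=v+1$, and the second claim follows from \eqref{eq:phi}. For (c), let $\gamma=\arc abk$ and $\varepsilon=\arc{a'}{b'}0$. Then $\gamma\prec\varepsilon$ reads
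\[ da+k<da'<db+k+1<db'+1<df(a)+k+2. \]
As $0\le k<d$, this is equivalent to $a<a'\le b<b'\le f(a)$. Now apply Lemma~\ref{lem:nakayama}(c).
\end{proof}

\subsection{Arc systems}

\begin{definition}
An \emph{arc system} is a translation invariant set $\cD$ of arcs with the following properties.
\begin{enumerate}[label=(S\arabic*)]
\item $\cD$ contains all projective and all injective arcs.
\item The non-projective arcs in $\cD$ are regular, and their successors are precisely the non-injective arcs in $\cD$.
\item There are no $\gamma,\delta\in\cD$ with $\gamma\prec\delta$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:propagate}
Let $\cD$ satisfy (S2), and let $\gamma,\delta\in\cD$ with $\gamma\prec\delta$. Then for all $j\ge0$ the arcs $\gamma^{(j)}$ and $\delta^{(j)}$ are defined, lie in $\cD$, and satisfy $\gamma^{(j)}\prec\delta^{(j)}$. In particular, it suffices to check (S3) when $\delta$ has colour $0$.
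\end{lemma}

\begin{proof}
Repeated use of Lemma~\ref{lem:crossing}(b) and (S2) gives $\gamma\prec\delta\prec\gamma^+\prec\delta^+\prec\cdots$. Taking successors raises the colour by $1$ modulo $d$.
\end{proof}

We now rewrite \eqref{eq:walk} in terms of arcs. Regard $T_a$ as a dissection of $W_a$ and put $\overline T_a=T_a\cup\{\rho_a\}$. If $a$ is a descent, then $W_{a+1}=W_a\setminus B_a$. Equation \eqref{eq:walk} then says that $T_a=R^{-1}UT_{a+1}$, that is,
\begin{equation}\label{eq:descent}
\overline T_{a+1}=T_a.
\end{equation}
If $a$ is regular, then the rotation, read as a map $W_a\to W_{a+1}$, fixes the points of $W_a\setminus B_a$ and sends $x\in B_a$ to $\Phi(x)$. The power of $U$ adds the arcs $\arc{a+1}b0$ with $f(a)<b<f(a+1)$. Together with $\rho_{a+1}$, these are the injective arcs with base $a+1$. So in this case \eqref{eq:walk} says that
\begin{equation}\label{eq:regular}
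\begin{split}
\overline T_{a+1}={}&\{\gamma\in T_a\text{ with base}>a\}\cup\{\gamma^+\mid\gamma\in T_a\text{ with base }a\}\\
&\cup\{\text{injective arcs with base }a+1\}.
\end{split}
\end{equation}
The arcs in the last two sets have their right endpoint in $J_a$.

\begin{proposition}\label{prop:systems}
Arc systems correspond bijectively to closed walks. The walk of $\cD$ is given by letting $T_a$ consist of the diagonals of $W_a$ that belong to $\cD$, and the system of $T$ is $\bigcup_a\overline T_a$.
\end{proposition}

\begin{proof}
Let $\cD$ be an arc system. By (S3) and Lemma~\ref{lem:crossing}(a), each $T_a$ is a dissection. By (S1), $\overline T_a$ is the set of arcs of $\cD$ lying in $W_a$, so $\cD=\bigcup_a\overline T_a$. If $a$ is a descent, then by (S2) the only arc of $\cD$ with base $a$ is $\rho_a$, which gives \eqref{eq:descent}.

Let $a$ be regular. The right side of \eqref{eq:regular} is contained in the left by (S1) and (S2). Conversely, let $\delta\in\overline T_{a+1}$. If $\delta$ lies in $W_a$, then it belongs to the first set, so assume that its right endpoint is in $J_a$. If $\delta=\arc{a'}{b'}0$ is injective, then $a'\ge a+1$ and $f(a'-1)<b'\le f(a+1)$, whence $a'=a+1$. Otherwise $\delta=\gamma^+$ with $\gamma\in\cD$, and $\gamma$ has base $a$ by \eqref{eq:phi}. This proves \eqref{eq:regular}, so $T$ is a closed walk.

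Now let $T$ be a closed walk and $\cD=\bigcup_a\overline T_a$. By \eqref{eq:descent} and \eqref{eq:regular}, an arc lying in both $W_a$ and $W_{a+1}$ belongs to $\overline T_a$ if and only if it belongs to $\overline T_{a+1}$. The indices $a$ for which a given arc lies in $W_a$ form a finite interval. Hence $\overline T_a$ is exactly the set of arcs of $\cD$ lying in $W_a$. It remains to check the axioms.

An injective arc with base $a+1$ exists only if $a$ is regular, so (S1) follows from \eqref{eq:regular}. A non-projective $\gamma\in\cD$ with base $a$ belongs to $T_a$ and does not lie in $W_{a+1}$. So $a$ is regular by \eqref{eq:descent}, and $\gamma^+\in\cD$ by \eqref{eq:regular}. Given $\delta\in\cD$, choose $a$ minimal with $\delta\in\overline T_{a+1}$. The same two equations show that $\delta$ is injective or the successor of an arc of $\cD$. This proves (S2). Finally, (S3) follows from Lemma~\ref{lem:propagate} and Lemma~\ref{lem:crossing}(c), since each $T_a$ is a dissection.
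\end{proof}

We will follow vertices, diagonals and cells along a walk. The step from $T_a$ to $T_{a+1}$ \emph{transports} them, preserving the cyclic order of vertices. There is one exception. At a descent $a$, the small cell formed by $B_a$ and the endpoints of $\rho_{a+1}$ is removed. We say that this cell, the vertices in $B_a$ and the diagonal $\rho_{a+1}$ are \emph{lost} at $a$. Under repeated transport a vertex $x$ runs through $x,\Phi(x),\Phi^2(x),\dots$, and a diagonal $\gamma$ runs through $\gamma,\gamma^+,\gamma^{(2)},\dots$, for as long as they are not lost.

\section{Classification}

\subsection{Cluster tilting subcategories and closed walks}
For an arc system $\cD$, let $\cC(\cD)$ be the additive closure of the modules of its arcs of colour $0$. By translation invariance, an arc of colour $0$ belongs to $\cD$ if and only if its module belongs to $\cC(\cD)$. We call $\cD$ \emph{complete} if its walk is complete.

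\begin{proposition}\label{prop:sufficient}
If $\cD$ is a complete arc system, then $\cC=\cC(\cD)$ is $n$-cluster tilting.
\end{proposition}

\begin{proof}
By (S1), $\cC$ contains $\La$ and $D\La$. By Proposition~\ref{prop:iyama}(b) it suffices to show that a non-projective module $X=M[a,b)$ lies in $\cC$ if and only if it lies in $\lperp\cC$. Let $\gamma=\arc ab0$.

If $X\in\cC$, then for $0\le k<d$ the arc $\gamma^{(k)}$ belongs to $\cD$ and has module $\om^kX$. So (S3) and Lemma~\ref{lem:crossing}(c) give $\Ext^{k+1}_\La(X,\cC)=0$.

Conversely, let $X\in\lperp\cC$ and suppose that $\gamma\notin\cD$. Since $T_a$ is an angulation, $\gamma$ crosses some $\delta\in T_a$. As $\gamma$ starts at the least vertex of $W_a$, we have $\gamma\prec\delta$. The arcs $\gamma^{(0)},\dots,\gamma^{(d-1)}$ are regular by Lemma~\ref{lem:successor}(b). Thus Lemma~\ref{lem:crossing}(b) and (S2) give
\[ \gamma\prec\delta\prec\gamma^+\prec\delta^+\prec\dots\prec\gamma^{(d-1)}\prec\delta^{(d-1)}, \]
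with each $\delta^{(k)}$ in $\cD$. One of these $\delta^{(k)}$ has colour $0$. By Lemma~\ref{lem:crossing}(c) we get $\Ext^{k+1}_\La(X,\cC)\ne0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:necessary}
If $\cC\subseteq\mo\La$ is $n$-cluster tilting, then there is a unique complete arc system $\cD$ with $\cC(\cD)=\cC$.
\end{proposition}

\begin{proof}
Let $\cD$ consist of the projective arcs and the arcs $\gamma^{(k)}$, where $0\le k<d$ and $\gamma$ runs through the non-projective arcs of colour $0$ with module in $\cC$. The arcs $\gamma^{(k)}$ are defined and regular by Lemma~\ref{lem:successor}(b). That lemma and Proposition~\ref{prop:iyama}(a) give (S1) and (S2). An arc of $\cD$ of colour $k$ has module $\om^kX$ with $X\in\cC$, and $\Ext^1_\La(\om^kX,\cC)=0$. So (S3) follows from Lemma~\ref{lem:propagate} and Lemma~\ref{lem:crossing}(c). Hence $\cD$ is an arc system with $\cC(\cD)=\cC$. Let $T$ be its walk.

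Call a diagonal of $W_a$ \emph{free at $a$} if it does not belong to $T_a$ and crosses no element of $T_a$. Suppose that $\gamma$ is free at $a$. If $a$ is a descent, then $\gamma$ does not lie in the small cell lost at $a$. So its base exceeds $a$ and it is free at $a+1$. If $a$ is regular, then the transport of $\gamma$ is free at $a+1$, because $R$ and $U$ preserve freeness. This transport is $\gamma^+$ if $\gamma$ has base $a$, and $\gamma$ otherwise.

By induction, every $\gamma^{(j)}$ is defined and is free at its own base. Replacing $\gamma$ by one of these arcs, we may assume that it has colour $0$. Let $X$ be its module. Lemma~\ref{lem:crossing}(c) gives $\Ext^1_\La(\om^kX,\cC)=0$ for $0\le k<d$. Therefore $X\in\lperp\cC=\cC$ and $\gamma\in\cD$, contradicting freeness. So there are no free diagonals, and $\cD$ is complete.

Any arc system $\cD'$ with $\cC(\cD')=\cC$ contains $\cD$ by (S2). It equals $\cD$ since angulations are maximal.
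\end{proof}

We can now state the classification.

\begin{theorem}\label{thm:main}
Let $n\ge2$ and let $\La$ be the Nakayama algebra with Kupisch series $(c_0,\dots,c_{m-1})$. The $n$-cluster tilting subcategories of $\mo\La$ are in bijection with the complete closed walks for $\La$, that is, with the angulations $T_0$ of $\Pi_{c_0}$ for which
\[ (U^{c_m-c_{m-1}}R)\cdots(U^{c_2-c_1}R)(U^{c_1-c_0}R)\,T_0 \]
is defined and equal to $T_0$. The walk $(T_a)_{a\in\ZZ}$ corresponds to
\[ \add\bigl(\{\La\}\cup\{M[a,a+j)\mid 0\le a<m\text{ and }(0,dj+1)\in T_a\}\bigr), \]
where $T_a$ is regarded as an angulation of $\Pi_{c_a}$.
\end{theorem}

\begin{proof}
Combine Propositions~\ref{prop:systems}, \ref{prop:sufficient} and \ref{prop:necessary}. The diagonal $(0,dj+1)$ of $\Pi_{c_a}$ is the arc $\arc a{a+j}0$.
\end{proof}

To let the algebra vary, consider the directed graph $G_n$ whose vertices are the angulations of all the $\Pi_l$, with an arrow $A\to U^kRA$ for each $k\ge-1$ for which the target is defined. The numbers of cells along a closed directed path in $G_n$ form a Kupisch series. So Theorem~\ref{thm:main} identifies such paths with pairs $(\La,\cC)$. There are many of them.

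\begin{corollary}\label{cor:extend}
Every finite directed path in $G_n$ can be continued to a closed one. In particular, any sequence of integers $2\le c_0\le\dots\le c_r$ is an initial segment of the Kupisch series of a connected acyclic Nakayama algebra that admits an $n$-cluster tilting subcategory.
\end{corollary}

\begin{proof}
Since $R$ has finite order on the angulations of $\Pi_l$, there is a path from any $A$ to $R^{-1}A$. There is also an arrow $R^{-1}UA\to A$, and hence a path from $UA$ to $A$. So every arrow can be reversed by a path. For the second claim, start at the angulation of $\Pi_1$, follow the arrows with $k=c_0-1,c_1-c_0,\dots,c_r-c_{r-1}$, and continue along a path back to $\Pi_1$ until the first return.
\end{proof}

When the Kupisch series is written in blocks of equal entries, Theorem~\ref{thm:main} turns into congruences for the lengths of the blocks.

\begin{example}\label{ex:three}
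The angulations of $\Pi_2$ are $A_j=\{(j,j+n)\}$ for $0\le j<n$. We have $RA_j=A_{j+1}$, with indices modulo $n$, and only $A_0$ lies in the image of $U$. The diagonals of $UA_j$ join $x$ to $x+n$ modulo $3n-1$, for $x=j$ and $x=-n$. Hence
\[
U^{-1}R^tUA_j=\begin{cases}A_j&\text{if }dt\equiv0\pmod{3n-1},\\A_{n-1-j}&\text{if }dt\equiv n+j\pmod{3n-1},\end{cases}
\]
and the left side is undefined otherwise. These rules decide every case of Loewy length $3$. For instance, let $0\le r<n$ and $s,t\ge1$. The algebra with Kupisch series $(2^r,3^t,2^s,1)$ admits an $n$-cluster tilting subcategory if and only if $R^sU^{-1}R^tUA_r=A_0$. This means that one of the following holds.
\begin{enumerate}
\item $dt\equiv0\pmod{3n-1}$ and $s\equiv-r\pmod n$.
\item $dt\equiv n+r\pmod{3n-1}$ and $s\equiv r+1\pmod n$.
\end{enumerate}
\end{example}

\subsection{Existence and enumeration}
We now solve the fixed point problem of Theorem~\ref{thm:main} for a given algebra, without searching through angulations. By Proposition~\ref{prop:iyama}(a), a necessary condition for existence is
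\begin{equation}\label{eq:star}
\tau_n^j(D\La)\in\lperp\La\qquad\text{for all }j\ge0.
\end{equation}
By Lemma~\ref{lem:successor}(b), this is a condition on $\Phi$. Start from any pair $(da,db+1)$ with $f(a-1)<b<f(a)$ and iterate $(u,v)\mapsto(v,\Phi(u))$, stopping at a projective arc. Condition \eqref{eq:star} says that no non-projective arc met in this way has a descent as its base.

\begin{lemma}\label{lem:minimal}
Assume \eqref{eq:star}. Taking successors leads from each non-projective injective arc to a non-injective projective arc in finitely many steps, and this gives a bijection between these two sets of arcs. The projective arcs, the injective arcs and the iterated successors of the latter form an arc system $\cD_0$, which is contained in every arc system.
\end{lemma}

\begin{proof}
Up to translation there are finitely many arcs. On translation classes the successor map is injective, and no injective arc lies in its image. So the sequence of successors of a non-projective injective arc never repeats a class, and by \eqref{eq:star} it ends at a projective arc, which is not injective. Different starting arcs give different final arcs, also up to translation. Since $\La$ has equally many non-projective injective and non-injective projective indecomposables, we obtain the bijection.

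It follows that $\cD_0$ satisfies (S1) and (S2). Each of its arcs has only finitely many iterated successors, so (S3) holds by Lemma~\ref{lem:propagate}. The last claim follows from (S1) and (S2).
\end{proof}

Let $V$ be the union of the sets $B_a$ with $a$ regular, and put
\[ E=\{x\in\ZZ\mid\Phi^j(x)\in V\text{ for all }j\ge0\}. \]
By \eqref{eq:phi}, $\Phi$ maps the finite set of translation classes in $E$ injectively into itself. So $\Phi$ restricts to an increasing bijection of $E$. Put $K_a=E\cap W_a$. By \eqref{eq:phi} again, $E\cap J_a=\Phi(E\cap B_a)$, and therefore
\begin{equation}\label{eq:core}
K_{a+1}=(K_a\setminus B_a)\cup\Phi(K_a\cap B_a).
\end{equation}
In particular, $|K_a|$ does not depend on $a$. Define
\[ N=|E\cap[0,dc_0+1]|,\qquad S=|E\cap[0,dm-1]|, \]
and, if $N\ge3$,
\[ h=\frac{N-2}{d},\qquad p=\frac N{\gcd(N,S)}. \]

\begin{proposition}\label{prop:core}
Assume \eqref{eq:star}.
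\begin{enumerate}
\item If $N\le2$, then there is exactly one complete closed walk.
\item If $N\ge3$, then $h$ is an integer, and restriction to $K_0$ gives a bijection from the complete closed walks to the angulations of $\Pi_h$ that are invariant under a rotation of order $p$. All complete closed walks agree outside the polygons $K_a$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $T^0$ be the walk of $\cD_0$. By Lemma~\ref{lem:minimal}, every closed walk $T$ satisfies $T_a\supseteq T^0_a$. A vertex is never lost if and only if it belongs to $E$. Hence a cell of $T_a^0$ that is never lost is contained in $K_a$. A cell that is eventually lost is small and has at most two vertices in $K_a$. If $N\le2$, then every cell is eventually lost, so $T^0$ is complete. This proves (a).

Let $N\ge3$. By Lemma~\ref{lem:minimal}, each diagonal of $T_a^0$ is eventually lost, and at that moment all vertices strictly on one side of it are lost too. So exactly one of its two open sides meets $K_a$. Orient each edge of the dual tree of $T^0_a$ towards that side, and let $C$ be a cell which is a sink. Then $K_a\subseteq C$. Thus $C$ is never lost, and $C=K_a$. In particular, $h$ is an integer. Any other cell has a vertex outside $K_a$, so it is small.

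A complete closed walk therefore amounts to an $m$-periodic family of angulations of the cells $K_a$, each the transport of the previous one. Identify $K_a$ with $\Pi_h$ by numbering its vertices increasingly. By \eqref{eq:core}, transport moves the first $|E\cap B_a|$ vertices to the end, so it is the rotation by $-|E\cap B_a|$ steps. Over one period these rotations compose to the rotation by $-S$ steps, which has order $p$.
\end{proof}

It remains to count symmetric angulations. The answer is known, see \cite{EF,BHH}, and we include a short derivation.

\begin{lemma}\label{lem:symmetric}
Let $h\ge1$ and let $p\ge2$ divide $dh+2$. There is an angulation of $\Pi_h$ invariant under a rotation of order $p$ if and only if $p=2$ or $p\mid\gcd(n+1,h-1)$. In this case there are $\binom{\lfloor nh/p\rfloor}{\lfloor h/p\rfloor}$ of them.
\end{lemma}

\begin{proof}
Regard a single side as an angulated polygon with no cells. The generating function $F$ of angulations by number of cells satisfies $F=1+zF^n$. So the number of $r$-tuples of angulations with $j$ cells in total is
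\begin{equation}\label{eq:raney}
\frac r{nj+r}\binom{nj+r}j,
\end{equation}
see \cite[Section 7.5]{GKP}. Consider an invariant angulation.

If the centre of $\Pi_h$ lies on one of its diagonals, then $p=2$ and $h=2j$ is even. Under these conditions we may choose any of the $dj+1$ diameters and any angulation of one half. This gives $\frac{dj+1}{nj+1}\binom{nj+1}j=\binom{nj}j$ possibilities.

Otherwise the centre lies inside an invariant cell, and the other cells are permuted freely. So $n+1=pr$ and $h-1=pj$ for some integers $r$ and $j$. Under these conditions, an invariant angulation with a marked vertex of the central cell is given by one of the $dh+2=p(dj+r)$ vertices and an $r$-tuple of angulations with $j$ cells in total. The number of invariant angulations is thus
\[ \frac{p(dj+r)}{pr}\cdot\frac r{nj+r}\binom{nj+r}j=\binom{nj+r-1}j. \]

The two cases exclude each other, and both counts agree with the stated formula. Finally, if $p=2$ and $h$ is odd, then $d$ is even, so the conditions of the second case hold.
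\end{proof}

\begin{theorem}\label{thm:count}
A Nakayama algebra $\La$ admits an $n$-cluster tilting subcategory if and only if it satisfies \eqref{eq:star} and one of the following conditions.
\begin{enumerate}
\item $N\le2$.
\item $N\ge3$ and $p=1$.
\item $N\ge3$, $p\ge2$, and either $p=2$ or $p\mid\gcd(n+1,h-1)$.
\end{enumerate}
The number of $n$-cluster tilting subcategories in these three cases is, respectively,
\[ 1,\qquad\frac1{(n-1)h+1}\binom{nh}h,\qquad\binom{\lfloor nh/p\rfloor}{\lfloor h/p\rfloor}. \]
\end{theorem}

\begin{proof}
Combine Theorem~\ref{thm:main}, Proposition~\ref{prop:core} and Lemma~\ref{lem:symmetric}. In case (b) use \eqref{eq:raney} with $r=1$ and $j=h$.
\end{proof}

\begin{remark}
The two extreme cases of Theorem~\ref{thm:count} were known. If $\La$ is selfinjective of Loewy length $l$, then \eqref{eq:star} is automatic, $E=\ZZ$, $h=l$ and $S=dm$. This is the situation of \cite[Theorem 5.1]{DI} and \cite{BHH}. If $\La$ is acyclic, then $N\le2$ or $h=1$. So \eqref{eq:star} is sufficient and the subcategory is unique, which is a form of \cite[Theorem 1]{Vas1} for these algebras.
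\end{remark}

\begin{example}\label{ex:two}
Let $n=2$ and let $\La$ have Kupisch series $(3^{10},2^2)$. Modulo $12$ the only descent is $9$ and the only non-projective injective arc is $(0,3)$. Its successors are $(3,5)$, $(5,8)$, $(8,10)$ and $(10,13)=\rho_{10}$, so \eqref{eq:star} holds. Modulo $12$, the map $\Phi$ has the cycles $(0\ 5\ 10\ 2\ 7)$ and $(1\ 6\ 11\ 3\ 8)$, and $\Phi(4)=9$. Hence $N=4$, $S=10$ and $h=p=2$, and there are exactly two $2$-cluster tilting subcategories. Both contain
\[ \La,\ M[0,2),\ M[3,4),\ M[5,7),\ M[8,9). \]
Their remaining indecomposables are, respectively,
\begin{gather*}
M[0,1),\ M[2,4),\ M[5,6),\ M[7,9),\ M[10,11)\qquad\text{and}\\
M[1,2),\ M[3,5),\ M[6,7),\ M[8,10),\ M[11,12).
\end{gather*}
Every $f$-orbit ends up in $3\ZZ$, where $f(a)=a+3$. So $\La$ has finite global dimension by Lemma~\ref{lem:nakayama}(b).
\end{example}

\section{Derived equivalences and global dimension}\label{sec:applications}

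\subsection{Endomorphism algebras}
We use a special case of \cite[Theorem 5.3.2]{Iya2}, whose proof we recall.

\begin{lemma}\label{lem:tilting}
Let $M$ and $M'$ be $n$-cluster tilting modules with $\Ext^i_\La(M,M')=0$ for $0<i<n-1$. Then $\End_\La(M)$ and $\End_\La(M')$ are derived equivalent.
\end{lemma}

\begin{proof}
A right $\add(M)$-approximation of $M'$ and a left $\add(M')$-approximation of $M$ give exact sequences
\[ 0\to M_1\to M_0\to M'\to0,\qquad0\to M\to M'_0\to M'_1\to0. \]
By dimension shifting, $M_1\in M^\perp=\add(M)$ and $M_1'\in\lperp{M'}=\add(M')$. Both sequences stay exact under $\Hom_\La(M,-)$, and the first stays exact under $\Hom_\La(-,M')$. It follows that $\Hom_\La(M,M')$ is a tilting right $\End_\La(M)$-module of projective dimension at most $1$, with endomorphism algebra $\End_\La(M')$. The claim follows from \cite[Chapter III]{Hap}.
\end{proof}

\begin{theorem}\label{thm:derived}
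Any two $n$-cluster tilting modules over a Nakayama algebra have derived equivalent endomorphism algebras. In particular, they have the same number of non-isomorphic indecomposable summands.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:core} we may assume that $N\ge3$ and work with angulations of $\Pi_h$. Here invariant means invariant under a rotation of order $p$. Let $A$ be an invariant angulation and let $C$ be an invariant cell of some dissection contained in $A$. The \emph{turn} of $A$ in $C$ moves both endpoints of every diagonal of $A$ inside $C$ to the next vertex of $C$. The result is again an invariant angulation.

We claim that two invariant angulations $A$ and $A'$ that differ only inside such a cell $C$ are connected by turns. We use induction on the size of $C$, the case of a small cell being trivial. Otherwise each of $A$ and $A'$ has a diagonal that cuts a small cell off $C$. After turning $A$ in $C$ several times, we may assume that these two small cells coincide. If $C$ is made of two small cells, then $A=A'$. If not, removing the common small cell and its rotations from $C$ leaves a smaller invariant cell, outside which $A$ and $A'$ agree. This proves the claim. Taking $C=\Pi_h$, we see that any two invariant angulations are connected by turns.

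So let $A'$ be a turn of $A$, with corresponding walks $T$, $T'$ and modules $M$, $M'$. By transport, each $T'_a$ is the turn of $T_a$ in some cell $C_a$. Suppose that $\Ext^{k+1}_\La(M,M')\ne0$ with $0\le k<d$. By Lemma~\ref{lem:crossing}(c) there are, for some $a$, diagonals $(u,v)\in T_a$ of colour $k$ and $(u',v')\in T'_a$ of colour $0$ with $u<u'<v<v'$. Since they cross, both lie inside $C_a$. Let $u''$ and $v''$ be the vertices of $C_a$ preceding $u'$ and $v'$. Then $(u'',v'')\in T_a$ and $u\le u''<v\le v''$. As $T_a$ has no crossings, $u=u''$ or $v=v''$. By \eqref{eq:cell}, either equality gives $k\equiv-1\pmod d$, so $k+1=n-1$. Now apply Lemma~\ref{lem:tilting}.
\end{proof}

\subsection{Global dimension}
In the next two lemmas $n$ is even, so $d$ is odd, and $\La$ admits an $n$-cluster tilting subcategory with walk $T$.

To a module $X=M[x_0,x_1)$ we attach the weakly increasing sequence given by $x_{i+2}=f(x_i)$. By Lemma~\ref{lem:nakayama}(b) we have $\om^iX\cong M[x_i,x_{i+1})$ for $i\le\pdim X$. Since $x_j=x_{j+1}$ implies $x_{j+2}=x_{j+3}$, for $i\ge1$ we get
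\begin{equation}\label{eq:pd}
\pdim X\ge i\iff x_{i-1}<x_i<x_{i+1}.
\end{equation}
If $X\in\lperp\La$ is not projective, then by Lemma~\ref{lem:successor} the integers $x_0,\dots,x_{d-1}$ are regular, $\tau_nX\cong M[x_d+1,x_{d+1}+1)$ and $\pdim X\ge n$.

\begin{lemma}\label{lem:long}
If $\tau_n(D\La)$ is not projective, then $\gldim\La\ge2n$.
\end{lemma}

\begin{proof}
View $T$ as a doubly infinite sequence of single applications of $R$, $U$ and $U^{-1}$. Each application of $U$ creates a diagonal, which is a non-projective injective arc $\gamma$. This orders these arcs by age. By Lemma~\ref{lem:minimal}, the diagonal is eventually lost as a projective arc $\gamma^{(jd)}$ with $j=j(\gamma)\ge1$, and every diagonal lost at a descent arises in this way.

The diagonal has a \emph{new side}, where the cell was attached, and an \emph{old side}. We follow both along the walk. Since $(u,v)^+=(v,\Phi(u))$, the vertices between the endpoints of $\gamma^{(i)}$ lie on the old side for even $i$ and on the new side for odd $i$. When a diagonal is lost, the side which is not between its endpoints is a single cell. So at that moment the old side is a single cell if $j(\gamma)=1$, and the new side is a single cell if $j(\gamma)=2$. In particular, if $j(\gamma)=1$, then all older diagonals are lost before $\gamma$.

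By assumption some $\gamma_0$ has $j(\gamma_0)\ge2$. Among $\gamma_0$ and all younger arcs, let $\gamma=\arc{x_0}{x_1}0$ be the first to be lost, say at the descent $e$. Then $j(\gamma)\ge2$ by the previous paragraph, and no diagonal younger than $\gamma$ is lost before $e$. Put $t=f^d(x_0)=x_{2d}$.

We claim that there is a regular $w$ with $t\le w<e$. It suffices to find a regular arc $\gamma^{(i)}$ with base at least $t$. The module of $\gamma^{(d)}$ is $M[y_0,y_1)$ with $y_0=x_d+1$ and $y_1=x_{d+1}+1$. If $j(\gamma)\ge3$, then $\gamma^{(2d)}$ is regular with base $y_d+1$, and
\[ y_d=f^{(d-1)/2}(y_1)\ge f^{(d-1)/2}(x_{d+1})=t. \]
Let $j(\gamma)=2$. A diagonal on the new side of $\gamma$ would be younger than $\gamma$ and lost before it. So the new side is a single cell at all times. Applied to $\gamma^{(d)}$, this gives $y_1=y_0+1$, that is, $y_0=x_{d+1}$. The regular arc $\gamma^{(2d-1)}$ then has base $y_{d-1}=f^{(d-1)/2}(y_0)=t$. This proves the claim.

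Choose $w$ minimal and let $l=c_{x_0}$. The diagonal lost at a descent in $[x_0,w-1]$ is older than $\gamma$, so it comes from one of the $l-2$ elements of $T_{x_0}\setminus\{\gamma\}$. All of $t,\dots,w-1$ are descents, so $[x_0,t-1]$ contains at most $l-2-(w-t)$ descents. Applying $f$ to a subset of $[f^i(x_0),f^{i+1}(x_0)]$ lowers its size by at most the number of descents in $[f^i(x_0),f^{i+1}(x_0)-1]$. As $[x_0,f(x_0)]$ has $l+1$ elements, its image under $f^d$ is a subset of $[t,f(t)]$ with at least $w-t+3$ elements. So there is $z$ with $x_0<z<f(x_0)$ and $w<f^d(z)<f(t)$. Since $w$ is regular,
\[ f^d(z)<f(t)\le f(w)<f^{d+1}(z). \]
By \eqref{eq:pd}, the module $M[x_0,z)$ has projective dimension at least $2d+2=2n$.
\end{proof}

\begin{lemma}\label{lem:short}
If $\tau_n(D\La)$ is projective, then no indecomposable injective module has odd projective dimension less than $2n$.
\end{lemma}

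\begin{proof}
Suppose that $I=M[x_0,x_1)$ is injective of odd projective dimension $g<2n$. Then $g>n$, so $j=g-n+1$ is even and $2\le j\le n$. As $\tau_nI\cong M[x_d+1,x_n+1)$ is projective,
\begin{equation}\label{eq:simple}
x_{n+1}=f(x_d)\le f(x_d+1)=x_n+1.
\end{equation}
As $\om^gI$ is projective, $f(x_{g-1})=f(x_g)$, and so $x_{g-1}$ is a descent. The indecomposable projective with top $x_{g-1}+1$ is therefore not injective. By Lemma~\ref{lem:minimal} and the assumption, it is $\tau_nI'$ for a non-projective injective $I'=M[y_0,y_1)$. We may choose $y_0$ so that $y_d=x_{g-1}$.

The map $f^{(d-1)/2}$ sends $x_j$ and $y_1$ to $x_{g-1}$, and it sends $x_{j+1}$ to $x_g>x_{g-1}$. Hence $y_1<x_{j+1}$. Since $y_0,\dots,y_{d-1}$ are regular, this map sends every integer greater than $y_1$ to one greater than $y_d$, so $x_j\le y_1$. Moreover, $x_j$ is a value of $f$, while $y_1$ is not, because $f(y_0-1)<y_1<f(y_0)$. Thus
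\[ x_j<y_1<x_{j+1}. \]
Now apply $f$ exactly $(n-j)/2$ times. The inequalities remain strict, as $x_i$ and $y_i$ are regular for $i<d$. We obtain $x_n<y_{n-j+1}<x_{n+1}$, which contradicts \eqref{eq:simple}.
\end{proof}

\begin{theorem}\label{thm:gldim}
Let $n$ be even and let $g$ be a positive integer. There is a Nakayama algebra of global dimension $g$ that admits an $n$-cluster tilting subcategory if and only if $g\ge2n$, or $g\ge n$ and $g$ is even.
\end{theorem}

\begin{proof}
If such an algebra exists, then $g$ is the projective dimension of a non-projective indecomposable injective module. Hence $g\ge n$, and Lemmas~\ref{lem:long} and \ref{lem:short} exclude odd $g<2n$.

Existence for the stated values is due to Vaso \cite[Theorem 4.14]{Vas3}. It can also be read off from Example~\ref{ex:three}(b). Take the Kupisch series $(2^r,3^t,2^s,1)$ with $0\le r<n$ and $s=r+1+kn$, where $k\ge0$. Choose $t=\frac32(n-r)-1$ if $r$ is even and $t=\frac32(2n-1-r)$ if $r$ is odd. The non-projective indecomposable injectives are $M[0,1)$ and $M[r,r+2)$. By Lemma~\ref{lem:nakayama}(b), their projective dimensions are $n+s-1$ and $n+s-1-r$ for even $r$, and $2n+s-1$ and $2n-1-r$ for odd $r$. So the global dimension is $(k+1)n+r$ for even $r$ and $(k+2)n+r$ for odd $r$.
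\end{proof}

\begin{remark}
The gap in Theorem~\ref{thm:gldim} does not persist for arbitrary algebras. By \cite[Remark 4.15]{Vas3}, there is an algebra of global dimension $3$ with a $2$-cluster tilting subcategory.
\end{remark}

\end{document}
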